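\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cZ}{{\mathcal Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial growth, greedy matching, and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naryshkin's theorem that minimal actions of finitely generated groups of polynomial growth on compact metrizable spaces have comparison. The point is that the greedy matching which tries shorter group elements first stops after finitely many steps. Minimality is never used, so the theorem holds for all actions of these groups.
\end{abstract}

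\maketitle

\section{Introduction}

An action $G \curvearrowright X$ on a compact metrizable space has comparison if, roughly speaking, one set can be moved piece by piece into another as soon as it is smaller for every invariant probability measure. Much of the interest in this property comes from the classification of crossed products. For free actions of amenable groups, Kerr and Szab\'o \cite{KerSza20} showed that comparison and the small boundary property together amount to almost finiteness, which for minimal actions makes $C(X) \rtimes G$ $\cZ$-stable by a theorem of Kerr \cite{Ker20}.

When $X$ is zero-dimensional, comparison was established by Downarowicz and Zhang \cite{DowZha17} for groups of locally subexponential growth, and recently by Glasner and Liu \cite{GlaLiu26} for all countably infinite amenable groups. For $X$ of arbitrary dimension, Naryshkin \cite[Theorem A]{Nar22} proved it for minimal actions of finitely generated groups of polynomial growth. Without minimality his argument gives a weaker property, called weak $m$-comparison. Austad and B\"onicke \cite{AusBon26} have extended the latter result to a class of \'etale groupoids with bounded doubling.

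We give a simpler proof of Naryshkin's theorem, which also removes the minimality assumption.

\begin{theoremi}\label{T-A}
Let $G$ be a finitely generated group of polynomial growth. Then every action of $G$ on a compact metrizable space has comparison.
\end{theoremi}

The following consequence, already obtained in \cite{Nar22}, is then read off from the results of Kerr and Kerr--Szab\'o.

\begin{theoremi}\label{T-B}
Let $G$ be an infinite finitely generated group of polynomial growth. For free actions of $G$ on a compact metrizable space $X$, almost finiteness and the small boundary property are equivalent. If a free minimal action has these properties, then $C(X) \rtimes G$ is $\cZ$-stable and is classified by its Elliott invariant.
\end{theoremi}

The proof in \cite{Nar22} uses two greedy constructions, each of which thickens and shrinks sets by a sequence of margins $\varepsilon_n$. One of them, combined with Banach densities and the F{\o}lner property of balls, gives weak $m$-comparison. The other reduces comparison to weak $m$-comparison, with the help of a small reserve set supplied by minimality. We use a single greedy construction and make two observations about it. First, margins are unnecessary: a closed set $A$ and an open set $B$ may be replaced by exactly $A \setminus g^{-1}B$ and $B \setminus gA$, which are again closed and open. Second, if the elements $g$ are tried in order of length, then after finitely many steps nothing is left of $A$. There is thus no remainder to absorb and no need for an intermediate notion of comparison. The only tools are the shrinking of finite open covers, weak$^*$ compactness, and the portmanteau theorem.

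Several of the ideas come from earlier work. Greedy matching along an enumeration of the group, and the fact that it leaves over a null set (our Lemma \ref{NullLemma}), are from \cite[Lemma 6.4]{DowZha17} and \cite[Lemma 2.3]{Nar22}. Polynomial growth is exploited by playing a radius against its double, as in \cite[Section 3]{Nar22}. Matching the closest pairs first is the stable matching studied for point processes in \cite{HofHolPer06, HolPemPerSch09}, where it is a standard observation that an unmatched point forces the nearby points of the other kind to have nearby partners. Our weighted orbit sums are in the spirit of Patterson's construction \cite{Pat76}; exponential weights are used to get approximate invariance in \cite[Section 3]{AusBon26}.

Section \ref{ComparisonSec} defines comparison and describes the greedy construction for an arbitrary countable group. In Section \ref{ResultsSec} we show that the construction stops when the growth is polynomial, and deduce Theorems \ref{T-A} and \ref{T-B}.

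\section{Comparison and greedy matching}
\label{ComparisonSec}

Throughout, a countable group $G$ acts by homeomorphisms on a compact metrizable space $X$, and $M_G(X)$ is the set of invariant Borel probability measures.

\begin{definition}[\cite{Ker20}]
For $A \subseteq X$ closed and $B \subseteq X$ open, write $A \prec B$ if $A$ is covered by finitely many open sets $U_1, \ldots, U_m$ which have pairwise disjoint translates $s_1U_1, \ldots, s_mU_m \subseteq B$, where $s_i \in G$. For $A$ open, $A \prec B$ means that $C \prec B$ for all closed $C \subseteq A$. The action has \emph{comparison} if $A \prec B$ whenever $A$ and $B$ are open and $\mu(A) < \mu(B)$ for all $\mu \in M_G(X)$.
\end{definition}

A closed subset of $A$ inherits the inequalities $\mu(A) < \mu(B)$, so to prove comparison it is enough to treat closed sets $A$.

\begin{lemma}\label{StepLemma}
Let $A$ be closed, $B$ open, and $g \in G$. If $A \setminus g^{-1}B \prec B \setminus gA$, then $A \prec B$.
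\end{lemma}

\begin{proof}
Let $U_1, \ldots, U_m$ and $s_1, \ldots, s_m$ witness the hypothesis. As $A \setminus g^{-1}B$ is compact, it is still covered by some open sets $V_1, \ldots, V_m$ with $\overline{V_i} \subseteq U_i$. Put
\[
V_0 = g^{-1}\Big(B \setminus \bigcup_{i=1}^m s_i\overline{V_i}\Big).
\]
This set is open, and it contains $A \cap g^{-1}B$ because each $s_i\overline{V_i}$ misses $gA$. So $V_0, \ldots, V_m$ cover $A$, and $gV_0, s_1V_1, \ldots, s_mV_m$ are pairwise disjoint subsets of $B$.
\end{proof}

We now iterate this step. Let $g_1, g_2, \ldots$ be a sequence containing every element of $G$. Starting from a closed set $A_1 = A$ and an open set $B_1 = B$, define
\begin{equation}\label{Greedy}
A_{n+1} = A_n \setminus g_n^{-1}B_n, \qquad B_{n+1} = B_n \setminus g_nA_n.
\end{equation}
The sets $A_n$ are closed, the sets $B_n$ are open, and both sequences decrease. Write $A_\infty = \bigcap_n A_n$ and $B_\infty = \bigcap_n B_n$. It is immediate from \eqref{Greedy} that for every $n$
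\begin{gather}
B_n \setminus B_{n+1} = g_n(A_n \setminus A_{n+1}), \label{Matched}\\
g_nA_\infty \cap B_{n+1} = \emptyset. \label{Missed}
\end{gather}

\begin{lemma}\label{NullLemma}
If $\mu(A) < \mu(B)$ for all $\mu \in M_G(X)$, then $\mu(A_\infty) = 0$ and $\mu(B_\infty) > 0$ for all $\mu \in M_G(X)$.
\end{lemma}

\begin{proof}
By \eqref{Matched}, each step removes the same measure from both sets. Hence $\mu(B_\infty) \ge \mu(B) - \mu(A) > 0$ for all $\mu \in M_G(X)$. By \eqref{Missed}, the invariant Borel set $GA_\infty$ misses $B_\infty$. If we had $\mu(A_\infty) > 0$, the normalized restriction of $\mu$ to $GA_\infty$ would be an element of $M_G(X)$ vanishing on $B_\infty$, which we have just excluded.
\end{proof}

\section{Main results}
\label{ResultsSec}

From now on $G$ is finitely generated and has polynomial growth. Let $\ell$ be the word length for a finite symmetric generating set. There are constants $c, d \ge 0$ such that at most $c(1+r)^d$ elements have length at most $r$. Setting $p = d+2$, we get
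\begin{equation}\label{Summable}
\sum_{h \in G} (1+\ell(h))^{-p} \le c\sum_{r=0}^\infty (1+r)^{-2} < \infty.
\end{equation}
This is our only use of the growth assumption.

\begin{lemma}\label{MeasureLemma}
For every $x \in X$ there is a $\mu \in M_G(X)$ with the following property. If $U$ is open, $K$ is closed, and there is an injection
\[
\varphi \colon \{h \in G \mid hx \in U\} \to \{h \in G \mid hx \in K\}
\]
such that $\ell(\varphi(h)) \le 2\ell(h)$ for all $h$ in its domain, then $\mu(U) \le 2^p\mu(K)$.
\end{lemma}

\begin{proof}
For $t \ge 1$ let $w_t(h) = (t+\ell(h))^{-p}$. By \eqref{Summable} we can form the probability measures
\[
\mu_t = \frac{\sum_{h \in G} w_t(h)\,\delta_{hx}}{\sum_{h \in G} w_t(h)}.
\]
Let $\mu$ be their weak$^*$ limit along some sequence $t_i \to \infty$.

For $g, h \in G$ we have $t + \ell(gh) \le (1+\ell(g)/t)(t+\ell(h))$. Thus $w_t(h) \le (1+\ell(g)/t)^p\, w_t(gh)$, and so $g_*\mu_t \le (1+\ell(g)/t)^p\mu_t$. In the limit $g_*\mu \le \mu$. Both are probability measures, so they are equal, and $\mu \in M_G(X)$.

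Given $\varphi$ as in the statement, we have $w_t(h) \le 2^p w_t(\varphi(h))$. Summing over $h$ and using injectivity gives $\mu_t(U) \le 2^p\mu_t(K)$. By the portmanteau theorem,
\[
\mu(U) \le \liminf_i \mu_{t_i}(U) \le 2^p \limsup_i \mu_{t_i}(K) \le 2^p\mu(K). \qedhere
\]
\end{proof}

\begin{theorem}\label{MainThm}
Let $A$ be closed and $B$ open, with $\mu(A) < \mu(B)$ for all $\mu \in M_G(X)$. List $G$ as $g_1, g_2, \ldots$ in order of nondecreasing length, repeating the last element forever if $G$ is finite. Then the sets \eqref{Greedy} satisfy $A_N = \emptyset$ for some $N$.
\end{theorem}

\begin{proof}
Suppose not. By compactness there is a point $x \in A_\infty$. Let $\mu$ be the measure that Lemma \ref{MeasureLemma} associates with $x$.

Fix $n$, and consider $h \in G$ with $hx \in B_n$. Write $h = g_j$. By \eqref{Missed} we have $hx \notin B_{j+1}$, so the unique index $k$ with $hx \in B_k \setminus B_{k+1}$ satisfies $n \le k \le j$. Put $\varphi(h) = g_k^{-1}h$. By \eqref{Matched} and the choice of the ordering,
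\[
\varphi(h)x \in A_k \setminus A_{k+1} \subseteq A_n, \qquad
\ell(\varphi(h)) \le \ell(g_k) + \ell(h) \le 2\ell(h).
\]
The sets $A_k \setminus A_{k+1}$ are pairwise disjoint, so $\varphi(h)$ determines $k$, and hence also $h = g_k\varphi(h)$. Thus $\varphi$ is injective, and Lemma \ref{MeasureLemma} gives $\mu(B_n) \le 2^p\mu(A_n)$.

Letting $n \to \infty$ we obtain $\mu(B_\infty) \le 2^p\mu(A_\infty)$, which contradicts Lemma \ref{NullLemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-A}]
Let $A$ be closed and $B$ open, with $\mu(A) < \mu(B)$ for all $\mu \in M_G(X)$. For $N$ as in Theorem \ref{MainThm} we have $A_N = \emptyset \prec B_N$. By Lemma \ref{StepLemma}, $A_{n+1} \prec B_{n+1}$ implies $A_n \prec B_n$. Descending from $N$ to $1$ gives $A \prec B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-B}]
Groups of polynomial growth are amenable. By \cite[Theorem 6.1]{KerSza20}, a free action of a countably infinite amenable group on a compact metrizable space is almost finite exactly when it has both comparison and the small boundary property. Together with Theorem \ref{T-A} this gives the first claim. By \cite[Theorem 12.4]{Ker20}, the crossed product of a free minimal almost finite action of such a group is $\cZ$-stable. It is also unital, simple, separable and nuclear, and it satisfies the UCT \cite{Tu99}. Algebras with these properties are classified by the Elliott invariant \cite{CETWW21, EGLN15, GLN15, TWW17}.
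\end{proof}

\begin{remark}
Theorem \ref{T-A} extends to countable groups $G$ whose finitely generated subgroups have polynomial growth, such as countable abelian groups. Write $G$ as an increasing union of finitely generated subgroups $H_n$. Let $A$ be closed and $B$ open, with $\mu(A) < \mu(B)$ for all $\mu \in M_G(X)$. The sets $\{\mu \in M_{H_n}(X) \mid \mu(A) \ge \mu(B)\}$ decrease and have empty intersection, and they are weak$^*$ compact by the portmanteau theorem. So one of them is empty, and the proof of Theorem \ref{T-A} applied to that $H_n$ gives $A \prec B$.
\end{remark}

\end{document}
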